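\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\title{Flux large deviations of general reaction networks and a sharp criterion for the associated comparison principle}
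\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the comparison principle holds for the Hamilton-Jacobi equation of the concentration-flux pair of a reaction network. It holds exactly when no trajectory of finite cost leaves an invariant face of the state space. Under this condition we prove the path-space large deviation principle for continuous rates that converge only after averaging in time. For mass-action kinetics we remove the condition altogether. Assuming only exponential compact containment, every network satisfies a large deviation principle along every sequence of initial states whose concentrations and particle numbers converge. The rate function depends on the initial particle numbers through a coverability problem.
\end{abstract}

\section{Introduction}

Mean-field particle systems, chemical reactions and population models are commonly described by density dependent jump processes. Their rates vanish when a species runs out, and this is the main obstacle in the study of their large deviations, see \cite{SW05,DRW16,ADE18,PR19,AAPR22}.

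We consider $d$ species and a finite set $\cR$ of reactions. Reaction $r$ occurs at rate $n v_{n,r}(t,x_n(t))$. It changes the concentration $x_n$ by $\gamma_r/n$ and increases its own flux $w_{n,r}$ by $1/n$. If the rates approach limits $v_r(x)$, the expected large deviation cost of a trajectory of $Z_n=(x_n,w_n)$ is
\begin{equation}\label{eq:introJ}
\int_0^\infty\sum_{r\in\cR}S(\dot w_r(t)\,|\,v_r(x(t)))\dd t,\qquad S(j\,|\,v)=j\log\frac jv-j+v,
\end{equation}
subject to $\dot x=\sum_r\dot w_r\gamma_r$. The corresponding Hamiltonian is
\begin{equation}\label{eq:H}
\cH((x,w),p)=\sum_{r\in\cR}v_r(x)\left[e^{p\cdot\zeta_r}-1\right],\qquad \zeta_r:=(\gamma_r,e_r).
\end{equation}

Kraaij \cite{Kr} treated the case in which a single particle moves at each jump. He proved the comparison principle for $f-\lambda\cH(\cdot,\nabla f)=h$ and deduced, by the method of \cite{FK06}, a large deviation principle for Lipschitz rates that are periodic in time with vanishing period. In \cite[Remark 5.10]{Kr} he explains why his penalization argument does not extend to mass-action kinetics with simultaneous jumps, and leaves that case open.

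We say that a network \emph{ignites} if a trajectory of finite cost leaves a face of the state space that is invariant for the limiting rates. Our results are the following.
\begin{enumerate}[(1)]
\item \emph{The comparison principle holds if and only if the network does not ignite} (Theorem \ref{thm:comparison}). The rates are continuous and satisfy a weak form of monotonicity. For mass-action kinetics, ignition is decided by finitely many systems of linear inequalities. Single jumps as in \cite{Kr} never ignite.
\item \emph{Without ignition, the large deviation principle holds with cost \eqref{eq:introJ} for every initial large deviation principle} (Theorem \ref{thm:ldp}). Periodicity and Lipschitz continuity are replaced by convergence of time averages.
\item \emph{Every mass-action network satisfies a large deviation principle, whether it ignites or not} (Theorem \ref{thm:massaction}). The initial states are deterministic and arbitrary, up to passing to a subsequence. A trajectory has cost \eqref{eq:introJ} if the species that appear on it can simultaneously be made abundant, starting from the initial particle numbers. Otherwise it has infinite cost.
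\end{enumerate}
On unbounded state spaces each result requires a containment condition.

\smallskip

We now place these results in the literature. Simultaneous jumps are treated in \cite{DRW16} under an ergodicity condition, and in \cite{ADE18} under a condition that lets the process reach the interior. The flux principle of \cite{PR19} covers mass-action kinetics, but requires a convex and continuous initial rate function, which excludes deterministic initial states. Single jumps driven by a fast Markov process, a setting that we do not consider, are studied in \cite{KrSc}.

The closest result to (2) and (3) is that of Agazzi, Andreis, Patterson and Renger \cite{AAPR22}. They allow deterministic initial states at which all limiting rates vanish, and they point out that the outcome depends on the microscopic initial state. They work with time-homogeneous Lipschitz rates and \emph{assume} that suitable escape sequences of jumps exist. Their rate function is the usual action, restricted to the limit of the reachable sets. We need no escape assumption, and Example \ref{ex:exclusive} shows that the rate function is in general not of that form. On the other hand, \cite{AAPR22} allows state spaces and degenerate sets of a more general shape than ours.

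The closest result to (1) is that of Kraaij and Mah\'e \cite{KrMa}. They prove comparison principles in one dimension and for multi-dimensional models with immigration, and they discuss the failure of well-posedness for birth-death processes without immigration. Gao and Liu \cite{GL} use viscosity solutions to study single-time large deviations of mass-action systems. To our knowledge, no necessary and sufficient condition for general networks was available.

Our proofs rest on an approximation of trajectories by polygons on which all rates in use are positive. Several ingredients have a history. Moving off the boundary by a sequence of reactions and then using monotonicity of the rates is an idea from \cite{SW05,DRW16,ADE18,AAPR22}, and convex combinations are used for a similar purpose in \cite{PR19}. Comparison through optimality principles is classical \cite{BCD97}, as is the smoothing of value functions \cite{FV89}. Lemma \ref{lem:KM} is a form of the argument of Karp and Miller \cite{KM69}.

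\smallskip

Section \ref{sec:prelim} fixes notation and Section \ref{sec:main} states the results. Section \ref{sec:approx} proves the approximation and reduces Theorem \ref{thm:ldp} to local estimates. Section \ref{sec:comparison} treats the comparison principle. Section \ref{sec:prob} contains the probabilistic estimates and the proof of Theorem \ref{thm:massaction}. The appendix relates our notion of viscosity solution to that of \cite{Kr}.

\section{Preliminaries}\label{sec:prelim}

We write $\bN=\{0,1,\dots\}$, $\bR_+=[0,\infty)$ and $\supp x=\{i: x_i>0\}$. Inequalities between vectors hold coordinatewise. Fix $\gamma_r\in\mathbb Z^d$ for $r\in\cR$. Let $X$ be the intersection of $\bR_+^d$ with an affine subspace that is invariant under translation by every $\gamma_r$. The main cases are the orthant and the probability simplex. Put
\[
E=X\times\bR_+^{\cR}\subseteq\bR^N,\qquad X_n=X\cap n^{-1}\bN^d,\qquad E_n=X_n\times n^{-1}\bN^{\cR},
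\]
where $N=d+|\cR|$. Points of $E$ are written $z=(x,w)$. For $j\in\bR^\cR$ let $\gamma(j)=\sum_rj_r\gamma_r$ and $\zeta(j)=\sum_rj_r\zeta_r$.

\subsection{Large deviations}

Large deviation principles are at speed $n$, and a rate function is good if its sublevel sets are compact. The space $D_E(\bR_+)$ carries the Skorokhod topology. Convergence to a continuous path in this topology is locally uniform convergence \cite[Chapter 3]{EK86}. Hence the sets
\[
B_{T,\rho}(z)=\Big\{z'\in D_E(\bR_+):\sup_{t\le T}|z'(t)-z(t)|<\rho\Big\}
\]
form a neighbourhood base at every continuous $z$.

\subsection{The jump processes and the cost}

Let $v_{n,r}:\bR_+\times X_n\to\bR_+$ be locally integrable in time, with $v_{n,r}(t,x)=0$ if $x+\gamma_r/n\notin X_n$. The Markov process $Z_n=(x_n,w_n)$ on $E_n$ jumps by $\zeta_r/n$ at rate $nv_{n,r}(t,x_n(t))$. We assume that it does not explode. We write $\PR_{s,y}$ for its law when started from $y$ at time $s$.

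Given continuous $v_r:X\to\bR_+$, put $\ell(z,j)=\sum_rS(j_r\,|\,v_r(x))$. Here $S(0\,|\,v)=v$, and $S(j\,|\,v)=\infty$ if $j<0$ or if $j>0=v$. Then
\begin{equation}\label{eq:legendre}
S(j\,|\,v)=\sup_{\theta\in\bR}\{\theta j-v(e^\theta-1)\},\qquad \cH(z,p)=\sup_{j\ge0}\{p\cdot\zeta(j)-\ell(z,j)\}.
\end{equation}
A \emph{trajectory} is an absolutely continuous path $z=(x,w)$ in $E$ with $\dot z=\zeta(\dot w)$. Its \emph{cost} is
\[
J_T(z)=\int_0^T\ell(z(t),\dot w(t))\dd t.
\]
We put $J_T(z)=\infty$ if $z$ is not a trajectory on $[0,T]$, and $J_\infty=\sup_TJ_T$.

\subsection{Viscosity solutions}

For $\lambda>0$ and $h\in C_b(E)$ consider
\begin{equation}\label{eq:HJ}
f(z)-\lambda\cH(z,\nabla f(z))=h(z),\qquad z\in E.
\end{equation}
A bounded upper semi-continuous function $u$ is a \emph{subsolution} if $u(z)-\lambda\cH(z,\nabla\varphi(z))\le h(z)$ whenever $\varphi\in C^\infty(\bR^N)$ and $u-\varphi$ has a local maximum at $z$ relative to $E$. A bounded lower semi-continuous function $\hat u$ is a \emph{supersolution} if the reverse inequality holds at local minima of $\hat u-\varphi$. The \emph{comparison principle} holds if $u\le\hat u$ for all such pairs.

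\section{Main results}\label{sec:main}

\subsection{Flux large deviations}

\begin{definition}\label{def:proper}
A family $v=(v_r)_{r\in\cR}$ of continuous functions $X\to\bR_+$ is a \emph{proper kinetics} if the following hold for each $r$.
\begin{enumerate}[(a)]
\item $v_r(x)=0$ if there is an $i$ with $x_i=0$ and $\gamma_{r,i}<0$.
\item For every compact $K\subseteq X$ and $\delta>0$ there is a $c\in(0,1]$ such that $v_r(y)\ge c\,v_r(x)$ for all $x,y\in K$ that satisfy $y_i\ge\min\{x_i,\delta\}$ for all $i$.
\end{enumerate}
\end{definition}

Condition (b) holds for $v_r\equiv0$. It also holds for $v_r(x)=\kappa_r(x)\prod_i\phi_{r,i}(x_i)$, where $\kappa_r$ is continuous and positive, and each $\phi_{r,i}$ is non-decreasing and positive on $(0,\infty)$. There is no restriction on how fast $\phi_{r,i}$ vanishes at $0$. In particular the proper kernels of \cite[Definition 3.7]{Kr} are included. So are the monotone superhomogeneous rates of \cite{PR19}. Note that (b) implies
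\begin{equation}\label{eq:support}
v_r(x)>0\ \text{ and }\ \supp x\subseteq\supp y\quad\Longrightarrow\quad v_r(y)>0.
\end{equation}
From now on $v$ is a proper kinetics.

\begin{definition}
For $A\subseteq\{1,\dots,d\}$ let $F_A=\{x\in X:\supp x\subseteq A\}$. This face is \emph{invariant} if $\gamma_{r,i}=0$ whenever $i\notin A$ and $v_r$ is positive somewhere on $F_A$. The kinetics \emph{ignites} if there are an invariant face $F_A$ and a trajectory with $J_T(z)<\infty$, $x(0)\in F_A$ and $x(T)\notin F_A$.
\end{definition}

\begin{assumption}\label{ass:rates}\leavevmode
\begin{enumerate}[(a)]
\item \emph{Averaging.} For all $r\in\cR$, $x\in X$ and $\eps>0$ there is a $\rho>0$ such that for all $0\le s<t$
\begin{align*}
\limsup_n\int_s^t\sup_{y\in X_n,\,|y-x|\le\rho}v_{n,r}(\tau,y)\dd\tau&\le(t-s)(v_r(x)+\eps),\\
\liminf_n\int_s^t\inf_{y\in X_n,\,|y-x|\le\rho}v_{n,r}(\tau,y)\dd\tau&\ge(t-s)(v_r(x)-\eps).
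\end{align*}
\item \emph{Exponential compact containment.} For all $T>0$,
\[
\lim_{M\to\infty}\limsup_n\frac1n\log\PR\Big[\sup_{t\le T}|x_n(t)|>M\Big]=-\infty.
\]
\end{enumerate}
\end{assumption}

Part (a) covers locally uniform convergence. It also covers rates $g_r(\omega_nt,x)$ with $\omega_n\to\infty$, if $g_r$ is continuous in $x$ uniformly in time and has Ces\`aro mean $v_r(x)$. Thus almost periodic and ergodic environments are allowed. Part (b) is necessary for a large deviation principle with a good rate function, and it is void if $X$ is compact. See also Remark \ref{rem:containment}.

\begin{theorem}\label{thm:ldp}
Let Assumption \ref{ass:rates} hold and suppose that $v$ does not ignite. If $Z_n(0)$ satisfies the large deviation principle on $E$ with good rate function $I_0$, then $Z_n$ satisfies the large deviation principle on $D_E(\bR_+)$ with good rate function
\[
I(z)=I_0(z(0))+J_\infty(z).
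\]
\end{theorem}

The restriction on $v$ is essential for this formula. If $v_{n,r}$ vanishes wherever $v_r$ does, a process started in an invariant face never leaves it. An igniting trajectory then has finite cost but is not followed. To describe what happens instead, we must specify which particles a reaction needs.

\begin{assumption}\label{ass:reactants}
There are $\alpha_r\in\bN^d$ with $\alpha_r+\gamma_r\ge0$ such that:
\begin{enumerate}[(a)]
\item $v_r(x)=0$ unless $\supp\alpha_r\subseteq\supp x$, and $v_{n,r}(t,x)=0$ unless $nx\ge\alpha_r$.
\item For every compact $K\subseteq X$ there is a non-decreasing $\psi:(0,1]\to(0,1]$ with $\int_0^1|\log\psi(s)|\dd s<\infty$ and the following property. If $x\in K\cap X_n$, $nx\ge\alpha_r$ and $x_i\ge s$ for all $i\in\supp\alpha_r$, then $v_{n,r}(t,x)\ge\psi(s)$ for all $t$.
\end{enumerate}
\end{assumption}

Stochastic mass-action rates
\[
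v_{n,r}(t,x)=\kappa_{n,r}(t,x)\prod_{i}\prod_{k=0}^{\alpha_{r,i}-1}\Big(x_i-\frac kn\Big)
\]
satisfy this assumption with $\psi(s)=cs^D$ for suitable $c$ and $D$, provided that $\kappa_{n,r}$ is bounded away from zero on compact subsets of $X$, uniformly in $n$ and $t$. If the $\kappa_{n,r}$ are positive constants independent of $n$, Assumption \ref{ass:rates}(a) holds too.

Let $\overline\bN=\bN\cup\{\infty\}$, with $\infty+k=\infty$. A word $r_1\cdots r_L$ of reactions is \emph{executable} from $m\in\overline\bN^d$ if
\[
m+\gamma_{r_1}+\dots+\gamma_{r_{l-1}}\ge\alpha_{r_l}\qquad\text{for all }l\le L.
\]
A set $A$ of species is \emph{accessible} from $m$ if for every $k\in\bN$ some word executable from $m$ ends in a state with at least $k$ particles of each species in $A$. In the language of Petri nets, the places in $A$ are simultaneously unbounded. This can be read off from the Karp-Miller tree \cite{KM69}.

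\begin{theorem}\label{thm:massaction}
Let Assumptions \ref{ass:rates} and \ref{ass:reactants} hold. Suppose that $Z_n(0)$ is deterministic, that $Z_n(0)\to z_0$ in $E$, and that $nx_n(0)\to m$ in $\overline\bN^d$. Then $Z_n$ satisfies the large deviation principle on $D_E(\bR_+)$ with good rate function
\[
I_m(z)=\begin{cases}J_\infty(z)&\text{if $z(0)=z_0$ and $\bigcup_{t\ge0}\supp x(t)$ is accessible from $m$},\\ \infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

Since $\overline\bN^d$ is compact, every bounded sequence of initial states has a subsequence to which the theorem applies.

\subsection{The comparison principle}

\begin{assumption}\label{ass:growth}
For all $z_0\in E$ and $T,a>0$ the set $\{x(t): t\le T,\ z(0)=z_0,\ J_t(z)\le a\}$ is bounded.
\end{assumption}

\begin{theorem}\label{thm:comparison}
Let $v$ be a proper kinetics that satisfies Assumption \ref{ass:growth}, and let $\lambda>0$. The comparison principle holds for \eqref{eq:HJ} for every $h\in C_b(E)$ if and only if $v$ does not ignite.
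\end{theorem}

\begin{remark}\label{rem:containment}
Suppose there is a $q\in(0,\infty)^d$ such that $v_r$ and $v_{n,r}$ are bounded by $C(1+|x|)$ for each $r$ with $q\cdot\gamma_r>0$. Put $\Upsilon(x)=\log(1+q\cdot x)$. Then $\cH(\cdot,\nabla\Upsilon)\le C'$, so \eqref{eq:legendre} gives $\Upsilon(x(t))\le\Upsilon(x(0))+J_t(z)+C't$. Likewise $\exp\{n(\Upsilon(x_n(t))-C't)\}$ is a supermartingale if $C'$ is large. This yields Assumption \ref{ass:growth} and, for exponentially tight initial states, Assumption \ref{ass:rates}(b). All mass-conserving networks are covered.
\end{remark}

Ignition can be tested algebraically.

\begin{proposition}\label{prop:criterion}
If $v$ ignites, then there are an invariant face $F_A$, a point $x\in F_A$ and $j\in\bR_+^\cR$ such that
\begin{equation}\label{eq:criterion}
y:=x+\gamma(j)\in X\setminus F_A\qquad\text{and}\qquad v_r(y)>0\ \text{ whenever }j_r>0.
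\end{equation}
The converse holds if $v_r(x)=\kappa_r(x)\prod_ix_i^{\alpha_{r,i}}$ with $\kappa_r$ continuous and positive.
\end{proposition}

\begin{proof}
Given an igniting trajectory, take $x=x(0)$ and $j=T^{-1}\int_0^T(w(t)-w(0))\dd t$. Then $y$ is the time average of $x(\cdot)$, so $\supp y=\bigcup_{t\le T}\supp x(t)$. If $j_r>0$, then $v_r(x(t))>0$ for some $t$, and $v_r(y)>0$ by \eqref{eq:support}.

Conversely, if $j_r>0$, then $v_r(x+t\gamma(j))\ge ct^D$ on $[0,1]$ for some $c,D>0$. Hence the straight trajectory with $\dot w=j$ has finite cost.
\end{proof}

For mass-action kinetics on the orthant, $F_A$ is invariant exactly when the complement of $A$ is a siphon in the sense of \cite{ADS07}. Ignition then means that for such an $A$ there are a set $B\supsetneq A$ and a vector $j\ge0$, carried by the reactions with $\supp\alpha_r\subseteq B$, with $\gamma(j)_i>0$ for all $i\in B\setminus A$. This is a variant of the self-replicable siphons of \cite{DG14}.

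\subsection{Examples}

\begin{example}[Single jumps]
In \cite{Kr}, $X$ is the simplex, $\gamma_{(a,b)}=e_b-e_a$, and $v_{(a,b)}$ is either identically zero or positive exactly when $x_a>0$. Let $F_A$ be invariant and $v_{(a,b)}\not\equiv0$. Then $a\in A$ implies $b\in A$. So $\sum_{i\notin A}x_i$ is non-increasing along trajectories of finite cost, and $v$ does not ignite. Thus Theorem \ref{thm:comparison} contains \cite[Theorem 3.8]{Kr}.

The prelimit rates in \cite{Kr} are $x_ar_n(t,a,b,x)$. Fix $x$ and lattice points $y_n\to x$. By the Lipschitz assumption there, on the ball of radius $\rho$ around $x$ these rates differ from $x_ar_n(t,a,b,y_n)$ by at most $C\rho(1+r_n(t,a,b,y_n))$ for large $n$. By periodicity and convergence, $\int_s^tr_n(\tau,a,b,y_n)\dd\tau\to(t-s)\overline r(a,b,x)$, where $\overline r$ is the averaged kernel. So Assumption \ref{ass:rates} holds, and Theorem \ref{thm:ldp} contains \cite[Theorem 3.3]{Kr}.
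\end{example}

\begin{example}[Pair jumps]
Consider the reaction $a+b\to c+d$ from \cite[Remark 5.10]{Kr}, with mass-action rate on the simplex. If $a$ or $b$ is absent, it remains so. If $c$ or $d$ is absent on an invariant face, then so is $a$ or $b$, and the reaction never runs. Hence the comparison principle holds.

Now add $c\to a$ and $d\to a$. The vertex $e_b$ is an invariant face, and $j=\frac16(3,2,2)$ satisfies \eqref{eq:criterion}. So the comparison principle fails, and no penalization argument can cover all pair jumps.
\end{example}

\begin{example}[Dependence on single particles]\label{ex:exclusive}
Take mass-action rates on the simplex for
\[
g\to a,\qquad g\to b,\qquad a+f\to2a,\qquad b+f\to2b,\qquad a\to f,\qquad b\to f.
\]
Start with $k$ particles of type $g$ and $n-k$ of type $f$, where $k$ is fixed. The maximal accessible sets are $\{f\}$ if $k=0$, the two sets $\{f,a\}$ and $\{f,b\}$ if $k=1$, and $\{f,a,b\}$ if $k\ge2$. The same macroscopic initial state thus gives three different rate functions.

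For $k=1$ the reachable sets converge to the union of two edges that meet at $e_f$. A linear excursion from $e_f$ along either edge and back has finite rate. The concatenation of two such excursions, one along each edge, stays in the limiting set and has finite cost $J_\infty$. Nevertheless its rate is infinite.
\end{example}

\begin{example}[Slow oscillations]
Assumption \ref{ass:reactants}(b) cannot be dropped from Theorem \ref{thm:massaction}. Let $a\to2b$ and $b\to2a$ be active on alternate time intervals of length $1/\omega_n$, where $\omega_n\to\infty$ and $\omega_n=o(\log n)$. Start from one particle. Then $\{a,b\}$ is accessible and the averaged kinetics ignites. However, there are at most $2^{\omega_nT+1}=o(n)$ particles up to time $T$.
\end{example}

\section{Large deviations via approximation by polygons}\label{sec:approx}

\subsection{Polygons}

We begin with a standard dual formula. For a step function $\theta:[0,T]\to\bR^\cR$ put
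\[
G(\theta,z)=\sum_r\int_0^T\theta_r\dd w_r-\sum_r\int_0^Tv_r(x(t))(e^{\theta_r(t)}-1)\dd t,
\]
where the first integral is a finite linear combination of increments of $w_r$.

\begin{lemma}\label{lem:dual}
If $z:[0,T]\to E$ is continuous and $z(t)-z(0)=\zeta(w(t)-w(0))$ for all $t$, then $J_T(z)=\sup_\theta G(\theta,z)$. In particular, $J_T$ is lower semi-continuous under uniform convergence of trajectories.
\end{lemma}

\begin{proof}
By \eqref{eq:legendre}, $J_T\ge G$. Suppose that the supremum equals $a<\infty$. Taking $\theta_r=-k$ on an interval and letting $k\to\infty$ shows that $w_r$ is non-decreasing. Taking $\theta_r=k$ on a finite union $U$ of intervals gives $\int_U\dd w_r\le(a+Ce^k|U|)/k$, so $w_r$ is absolutely continuous. By dominated convergence, $G(\theta,z)\le a$ for all bounded measurable $\theta$. Let $\theta_r$ be $\log(\dot w_r/v_r(x))$ truncated to $[-k,k]$, with $0/0=1$. The integrands are non-negative and converge to $S(\dot w_r\,|\,v_r(x))$, so $J_T(z)\le a$ by Fatou's lemma.
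\end{proof}

\begin{definition}
A \emph{regular segment} is a trajectory $z(t)=z(0)+t\zeta(j)$ on a compact interval, with $j\ge0$ constant, such that $v_r(x(t))>0$ on the whole interval for each $r$ with $j_r>0$. A \emph{polygon} is a finite concatenation of regular segments. A trajectory $z$ with $J_T(z)<\infty$ is \emph{approximable} on $[0,T]$ if there are polygons $\pi_k$ with
\[
\pi_k(0)=z(0),\qquad\sup_{t\le T}|\pi_k(t)-z(t)|\to0,\qquad\limsup_kJ_T(\pi_k)\le J_T(z).
\]
\end{definition}

\begin{lemma}\label{lem:polygon}\leavevmode
\begin{enumerate}[(a)]
\item Let $\pi$ be a polygon. If $y\in E$ is close enough to $\pi(0)$, then $\pi+y-\pi(0)$ is a polygon. Its cost tends to that of $\pi$ as $y\to\pi(0)$.
\item A trajectory of finite cost on which $\supp x(t)$ is constant is approximable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) it suffices to treat one segment. A coordinate $x_i$ that is positive throughout stays positive under a small translation. If $x_i$ vanishes somewhere, Definition \ref{def:proper}(a) gives $\gamma_{r,i}\ge0$ for all $r$ with $j_r>0$. Then $x_i$ is non-decreasing, and its translate is at least $y_i\ge0$. So the translate lies in $E$, and the claims follow from the continuity of $v$.

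For (b), let $\pi_k=(x^k,w^k)$ be the linear interpolation of $z$ with mesh $T/k$. The support of $x^k(t)$ is that of $x(t)$. Let $r$ be such that $w_r$ is not constant. By finiteness of the cost and \eqref{eq:support}, $v_r$ is positive at all points with this support. Hence $\pi_k$ is a polygon and $\log v_r(x^k)\to\log v_r(x)$ uniformly. Moreover $\dot w^k\to\dot w$ in $L^1$, and $\int\dot w_r^k\log\dot w^k_r\le\int\dot w_r\log\dot w_r$ by Jensen's inequality. This gives $\limsup_kJ_T(\pi_k)\le J_T(z)$.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $z$ and $z^k$ be trajectories with $J_T(z)<\infty$ and $z^k\to z$ uniformly. Suppose that $\dot w^k=a_k\dot w$, where $a_k\in(0,1]$ and $a_k\to1$. Suppose also that $x^k_i(t)\ge\min\{x_i(t),\delta\}$ for all $i,t,k$ and some $\delta>0$. Then $J_T(z^k)\to J_T(z)$.
\end{lemma}

\begin{proof}
Definition \ref{def:proper}(b) gives $v_r(x^k(t))\ge c\,v_r(x(t))$. For $v,v'>0$ we have
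\[
S(aj\,|\,v')=aS(j\,|\,v)+aj\log(av/v')+v'-av.
\]
Therefore, almost everywhere,
\[
0\le S(\dot w^k_r\,|\,v_r(x^k))\le S(\dot w_r\,|\,v_r(x))+\dot w_r\log(1/c)+v_r(x^k).
\]
Since $v_r(x)>0$ almost everywhere on $\{\dot w_r>0\}$, the integrands converge almost everywhere. Apply dominated convergence.
\end{proof}

\subsection{The approximation result}

\begin{proposition}\label{prop:approx}
If $v$ does not ignite, every trajectory with $J_T(z)<\infty$ is approximable on $[0,T]$.
\end{proposition}

\begin{proof}
\emph{Step 1: a short initial interval.} Choose $\tau\in(0,T]$ and $\delta>0$ such that $x_i(t)\ge2\delta$ for all $t\le\tau$ and $i\in\supp x(0)$. We show that $z$ is approximable on $[0,\tau]$.

Fix $0<\eta<\min\{\delta,\tau\}$. We build a short polygon that starts at $z(0)$. Suppose its current endpoint has concentration $y$, and that $F_{\supp y}$ is not invariant. By \eqref{eq:support} there is an $r$ with $v_r(y)>0$ and $\gamma_{r,i}\neq0$ for some $i\notin\supp y$. By Definition \ref{def:proper}(a), $\gamma_{r,i}\ge0$ for every $i\notin\supp y$. We append a segment with $j=e_r$. If it is short enough, it is regular, it strictly enlarges the support, and its duration, length and cost are at most $\eta/d$.

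After at most $d$ steps we reach a point $z^\eta=(x^\eta,w^\eta)$ such that $F_A$ is invariant for $A=\supp x^\eta$. Now $x(0)\in F_A$ and $v$ does not ignite, so $x(t)\in F_A$ for all $t$. Consider the translate
\[
\tilde z^\eta(t)=z(t)+z^\eta-z(0),\qquad t\le\tau.
\]
Its $i$-th concentration is at least $\delta$ if $i\in\supp x(0)$. It equals $x_i(t)+x_i^\eta>x_i(t)$ if $i\in A\setminus\supp x(0)$, and it is zero if $i\notin A$. Hence $\tilde z^\eta$ is a trajectory with constant support $A$. As $\delta$ does not depend on $\eta$, Lemma \ref{lem:perturb} gives $J_\tau(\tilde z^\eta)\to J_\tau(z)$ as $\eta\to0$.

Approximate $\tilde z^\eta$ by Lemma \ref{lem:polygon}(b), put the short polygon in front, and discard the part after time $\tau$. The delay and the added cost are at most $\eta$. Letting $\eta\to0$ proves the claim.

\emph{Step 2: continuation.} Let $t^*$ be the supremum of those $t\le T$ for which $z$ is approximable on $[0,t]$. A polygon on $[0,t]$ that is close to $z$ can be extended to $[0,t^*]$ by a constant segment, at cost at most $C(t^*-t)$. So $z$ is approximable on $[0,t^*]$, say by polygons $\pi_k$.

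Suppose that $t^*<T$. Step 1, applied at time $t^*$, gives an interval $[t^*,t^*+\tau]$ and polygons on it that start at $z(t^*)$ and approximate $z$ and its cost. Fix one of them. Since $\pi_k(t^*)\to z(t^*)$, Lemma \ref{lem:polygon}(a) allows us to append its translate to $\pi_k$ for large $k$, with an error that vanishes as $k\to\infty$. Thus $z$ is approximable on $[0,t^*+\tau]$, a contradiction.
\end{proof}

\subsection{The main reduction step}

The next two propositions are proved in Section \ref{sec:prob}. In both, Assumption \ref{ass:rates} holds and $Z_n(0)$ satisfies the large deviation principle with good rate function $I_0$. Neither requires the absence of ignition.

\begin{proposition}\label{prop:local}\leavevmode
\begin{enumerate}[(a)]
\item For every continuous $z$ and $T>0$,
\[
\lim_{\rho\downarrow0}\limsup_n\frac1n\log\PR[Z_n\in B_{T,\rho}(z)]\le-I_0(z(0))-J_T(z).
\]
\item Let $z$ be approximable on $[0,T]$, let $s\ge0$ and $\rho>0$, and let $y_n\in E_n$ converge to $z(0)$. Then
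\[
\liminf_n\frac1n\log\PR_{s,y_n}\Big[\sup_{t\le T}|Z_n(s+t)-z(t)|<\rho\Big]\ge-J_T(z).
\]
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:global}
Let $I:D_E(\bR_+)\to[0,\infty]$ be infinite on discontinuous paths. Suppose that for every continuous $z$
\begin{align}
\inf_{T,\rho}\limsup_n\frac1n\log\PR[Z_n\in B_{T,\rho}(z)]&\le-I(z),\label{eq:U}\\
\inf_{T,\rho}\liminf_n\frac1n\log\PR[Z_n\in B_{T,\rho}(z)]&\ge-I(z).\label{eq:L}
\end{align}
Then $I$ is good, and $Z_n$ satisfies the large deviation principle with rate function $I$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Proposition \ref{prop:local}(a) gives \eqref{eq:U}. For \eqref{eq:L}, let $I(z)<\infty$ and fix $T$ and $\rho$. Choose $\rho_n\to0$ so slowly that
\[
\liminf_n\frac1n\log\PR[|Z_n(0)-z(0)|<\rho_n]\ge-I_0(z(0)).
\]
Among the finitely many $y\in E_n$ with $|y-z(0)|<\rho_n$, let $y_n$ minimize $\PR_{0,y}[Z_n\in B_{T,\rho}(z)]$. Propositions \ref{prop:approx} and \ref{prop:local}(b) now give \eqref{eq:L}. Conclude with Proposition \ref{prop:global}.
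\end{proof}

\section{Verification of the comparison principle}\label{sec:comparison}

For a trajectory of finite cost, define the discounted payoff
\[
\Pi_T(z)=\int_0^Te^{-t/\lambda}\big(\lambda^{-1}h(z(t))-\ell(z(t),\dot w(t))\big)\dd t.
\]
We bound subsolutions from above by the payoff of some trajectory, and supersolutions from below by the payoff of every approximable trajectory.

\subsection{Optimality principles}

\begin{proposition}\label{prop:super}
If $\hat u$ is a supersolution and $z$ is approximable on $[0,T]$, then
\begin{equation}\label{eq:super}
\hat u(z(0))\ge\Pi_T(z)+e^{-T/\lambda}\hat u(z(T)).
\end{equation}
\end{proposition}

\begin{proof}
First let $z$ be a regular segment with $\dot w=j$. Then $\ell(\cdot,j)$ is finite and continuous near the segment. For $\eps\ge0$ let $g$ solve
\[
\lambda g'(t)=g(t)-h(z(t))+\lambda\ell(z(t),j)+\eps,\qquad g(0)=\hat u(z(0))+\eps.
\]
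For $\eps=0$ we have $e^{-T/\lambda}g(T)=\hat u(z(0))-\Pi_T(z)$. So if \eqref{eq:super} fails, we can fix $\eps>0$ with $g(T)<\hat u(z(T))$.

Let $(t_k,y_k)$ minimize $\hat u(y)-g(t)+k|y-z(t)|^2$ over $[0,T]\times E$. The minimum is at most $-\eps$. Hence $\hat u(y_k)\le g(t_k)-\eps$ and $|y_k-z(t_k)|\to0$. By lower semi-continuity, $T$ is not a limit point of $(t_k)$. Thus for large $k$ the right derivative in $t$ at the minimum is non-negative. With $p_k=-2k(y_k-z(t_k))$, this reads $p_k\cdot\zeta(j)\ge g'(t_k)$. The supersolution property and \eqref{eq:legendre} give
\begin{align*}
\hat u(y_k)-h(y_k)&\ge\lambda\cH(y_k,p_k)\ge\lambda g'(t_k)-\lambda\ell(y_k,j)\\
&=g(t_k)-h(z(t_k))+\lambda\big(\ell(z(t_k),j)-\ell(y_k,j)\big)+\eps.
\end{align*}
So $\hat u(y_k)\ge g(t_k)+\eps-o(1)$, a contradiction.

By concatenation, \eqref{eq:super} holds for polygons. Let polygons $\pi_k$ approximate $z$. Lower semi-continuity of the cost on $[0,t]$ and on $[t,T]$ implies $J_t(\pi_k)\to J_t(z)$ for every $t\le T$. Integration by parts then gives $\Pi_T(\pi_k)\to\Pi_T(z)$. Since $\pi_k(0)=z(0)$ and $\hat u$ is lower semi-continuous, \eqref{eq:super} passes to the limit.
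\end{proof}

\begin{proposition}\label{prop:sub}
Let Assumption \ref{ass:growth} hold, let $u$ be a subsolution, and put $C=\max\{\|u\|_\infty,\|h\|_\infty\}$. For all $z_0\in E$ and $T>0$ there is a trajectory $z$ of finite cost with $z(0)=z_0$ and
\[
u(z_0)\le\Pi_T(z)+Ce^{-T/\lambda}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: localization.} Let $a=2Ce^{T/\lambda}$. By Assumption \ref{ass:growth} and the inequality
\begin{equation}\label{eq:jbound}
j\le S(j\,|\,v)+(e-1)v,
\end{equation}
there is an $M$ such that $|z(t)|<M$ whenever $t\le T$, $z(0)=z_0$ and $J_t(z)\le a$.

Use Tietze's theorem to extend $h$ continuously to $\bR^N$ with $|h|\le C$. Extend $v_r$ to a continuous non-negative function on $\bR^d$ that vanishes on $\{x_i\le0\}$ for each $i$ with $\gamma_{r,i}<0$. This is consistent with Definition \ref{def:proper}(a). Take $\chi\in C_c(\bR^N;[0,1])$ with $\chi=1$ on $\{|z|\le M\}$, and put
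\[
\tilde v_r(z)=\chi(z)v_r(x),\qquad\tilde h=\chi h+(1-\chi)C.
\]
Let $\tilde\cH=\chi\cH$ and $\tilde\ell$ be the Hamiltonian and the running cost for the rates $\tilde v_r$. As $u\le C$, the function $u$ is a subsolution of $f-\lambda\tilde\cH(\cdot,\nabla f)=\tilde h$ on $E$.

\emph{Step 2: a smooth supersolution.} For $\eta\in(0,1)$ choose Lipschitz functions on $\bR^N$ with
\[
\tilde v_r+\eta\le v_r^\eta\le\tilde v_r+2\eta,\qquad\tilde h\le h^\eta\le\tilde h+\eta.
\]
Define $\cH^\eta$ and $\ell^\eta$ accordingly. For $y\in\bR^N$ let
\[
U(y)=\sup_j\int_0^\infty e^{-t/\lambda}\big(\lambda^{-1}h^\eta(y_j(t))-\ell^\eta(y_j(t),j(t))\big)\dd t,\qquad y_j(t)=y+\int_0^t\zeta(j(s))\dd s,
\]
where $j:\bR_+\to\bR_+^\cR$ is locally integrable. The function $U$ is bounded. By \eqref{eq:jbound}, $\int_0^\infty e^{-t/\lambda}|j|\dd t$ is bounded uniformly over $y$ and over controls that are within $1$ of optimal. Since $h^\eta$, $v_r^\eta$ and $\log v_r^\eta$ are Lipschitz, using the same control at two starting points shows that $U$ is Lipschitz.

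Use a constant control for a short time and a nearly optimal one afterwards. By \eqref{eq:legendre}, this gives $U-\lambda\cH^\eta(\cdot,\nabla U)\ge h^\eta$ wherever $U$ is differentiable. As $\tilde\cH\le\cH^\eta+2|\cR|\eta$, we obtain
\[
U-\lambda\tilde\cH(\cdot,\nabla U)\ge\tilde h-2\lambda|\cR|\eta\qquad\text{almost everywhere.}
\]
Now $\tilde\cH$ is convex in $p$, the gradient $\nabla U$ is bounded, and $\tilde v_r$ and $\tilde h$ are uniformly continuous. By Jensen's inequality, a sufficiently fine mollification $\varphi$ of $U$ therefore satisfies $|\varphi-U|\le\eta$ and
\begin{equation}\label{eq:smooth}
\varphi-\lambda\tilde\cH(\cdot,\nabla\varphi)\ge\tilde h-\eta'\quad\text{on }\bR^N,\qquad\eta':=(2\lambda|\cR|+1)\eta.
\end{equation}
Outside the support of $\chi$, this says $\varphi\ge C-\eta'$, so $u-\varphi\le\eta'$ there. If $\sup_E(u-\varphi)>\eta'$, the supremum is thus attained. The subsolution inequality at a maximizer then contradicts \eqref{eq:smooth}. We conclude that $u(z_0)\le U(z_0)+\eta+\eta'$.

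\emph{Step 3: passage to the limit.} Let $j^\eta$ be an $\eta$-optimal control at $z_0$, with path $z^\eta$. As $\eta\to0$,
\[
u(z_0)\le\int_0^Te^{-t/\lambda}\big(\lambda^{-1}\tilde h(z^\eta)-\ell^\eta(z^\eta,j^\eta)\big)\dd t+Ce^{-T/\lambda}+o(1).
\]
So $\int_0^T\ell^\eta(z^\eta,j^\eta)\dd t$ is bounded. The rates are uniformly bounded, hence the $j^\eta$ are uniformly integrable on $[0,T]$. Along a subsequence, $j^\eta\to j$ weakly in $L^1$ and $z^\eta\to z$ uniformly. For bounded measurable $\theta$, \eqref{eq:legendre} gives
\[
\liminf_{\eta\to0}\int_0^Te^{-t/\lambda}\ell^\eta(z^\eta,j^\eta)\dd t\ge\int_0^Te^{-t/\lambda}\sum_r\big(\theta_rj_r-\tilde v_r(z)(e^{\theta_r}-1)\big)\dd t.
\]
Optimizing over $\theta$ as in Lemma \ref{lem:dual}, we find
\[
u(z_0)\le\int_0^Te^{-t/\lambda}\big(\lambda^{-1}\tilde h(z)-\tilde\ell(z,j)\big)\dd t+Ce^{-T/\lambda}.
\]
In particular $\int_0^T\tilde\ell(z,j)\dd t\le a$.

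Almost everywhere on $\{t:x_i(t)<0\}$, finiteness of the cost forces $j_r=0$ for all $r$ with $\gamma_{r,i}<0$. So $\dot x_i\ge0$ there, and this set is empty. Thus $z$ stays in $E$. Until it reaches $\{|z|=M\}$, it is a trajectory of cost at most $a$ for the original rates. By the choice of $M$ it never reaches that sphere. Hence $\chi=1$ along $z$, which finishes the proof.
\end{proof}

\subsection{Sufficiency and necessity of the criterion}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Suppose that $v$ does not ignite. The trajectory from Proposition \ref{prop:sub} is approximable by Proposition \ref{prop:approx}. So Proposition \ref{prop:super} gives
\[
u(z_0)-\hat u(z_0)\le(C+\|\hat u\|_\infty)e^{-T/\lambda}.
\]
Let $T\to\infty$.

Conversely, let $z$ be a trajectory of finite cost on $[0,T]$ that starts in an invariant face $F_A$ and leaves it. Put $h(x,w)=k\min\{1,\sum_{i\notin A}x_i\}$, with $k>0$ so large that $\Pi_T(z)>0$. We construct a supersolution $\hat u$ and a subsolution $u$ with $u(z(0))>\hat u(z(0))$. Note that if the rate of $r$ is positive at $y\in E$, then $y+s\zeta_r\in E$ for small $s\ge0$.

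\emph{The supersolution.} Let $\hat u=0$ on $F_A\times\bR_+^\cR$ and $\hat u=k$ elsewhere. This function is lower semi-continuous and $\hat u\ge h$. Let $\hat u-\varphi$ have a local minimum at $y$, and let $r$ have positive rate at $y$. By invariance, $\hat u(y+s\zeta_r)\le\hat u(y)$ for small $s\ge0$. Therefore $\nabla\varphi(y)\cdot\zeta_r\le0$. It follows that $\cH(y,\nabla\varphi(y))\le0$, so $\hat u$ is a supersolution.

\emph{The subsolution.} Let
\[
g(t)=\int_t^Te^{-(s-t)/\lambda}\big(\lambda^{-1}h(z(s))-\ell(z(s),\dot w(s))\big)\dd s,\qquad u(y)=\max\big(\{0\}\cup\{g(t):z(t)=y\}\big).
\]
Then $u$ is bounded and upper semi-continuous. Let $u-\varphi$ have a local maximum at $y$.

If $u(y)=0$, then $\varphi$ has a local minimum at $y$ relative to $E$. So $\nabla\varphi(y)\cdot\zeta_r\ge0$ for every $r$ with positive rate at $y$, and $\cH(y,\nabla\varphi(y))\ge0$. Since $h\ge0$, the subsolution inequality holds.

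Otherwise $y=z(t)$ and $u(y)=g(t)$ for some $t<T$. For $s>t$ close to $t$,
\[
\varphi(z(s))-\varphi(z(t))\ge g(s)-g(t)=\int_t^s\big(\lambda^{-1}(g-h(z))+\ell(z,\dot w)\big)\dd\tau.
\]
By \eqref{eq:legendre}, the left side is at most $\int_t^s\big(\cH(z,\nabla\varphi(z))+\ell(z,\dot w)\big)\dd\tau$. Cancel the cost terms, divide by $s-t$ and let $s\downarrow t$. This gives $u(y)-h(y)\le\lambda\cH(y,\nabla\varphi(y))$.

Thus $u$ is a subsolution, and $u(z(0))\ge\Pi_T(z)>0=\hat u(z(0))$.
\end{proof}

\section{Averaging, exponential tightness and escape from a face}\label{sec:prob}

\subsection{Averaging and the local bounds}

Limits in this subsection may be taken along any subsequence.

\begin{lemma}\label{lem:avg}
Let Assumption \ref{ass:rates}(a) hold.
\begin{enumerate}[(a)]
\item For compact $K\subseteq X$ there is a $C_K$ such that for every $T$, uniformly in $0\le s\le t\le T$,
\[
\int_s^t\max_{y\in K\cap X_n}\sum_rv_{n,r}(\tau,y)\dd\tau\le C_K(t-s)+o(1).
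\]
\item If measurable paths $y_n:[s,t]\to X_n$ converge uniformly to a continuous path $x$, then
\[
\int_s^tv_{n,r}(\tau,y_n(\tau))\dd\tau\to\int_s^tv_r(x(\tau))\dd\tau.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), cover $K$ by finitely many of the balls that the assumption provides for $\eps=1$. This gives the bound for fixed $s$ and $t$. Uniformity follows by monotonicity, using a fine finite grid in $[0,T]$.

For (b), fix $\eps>0$ and shrink the balls so that $v_r$ varies by at most $\eps$ on each. Partition $[s,t]$ into finitely many intervals, on each of which $x$ stays within half the radius of the centre of one ball. For large $n$, the path $y_n$ stays in that ball on that interval. So the two integrals differ asymptotically by at most $2\eps(t-s)$.
\end{proof}

For a left-continuous step function $\theta$, the random variable
\begin{equation}\label{eq:mart}
M_n^\theta=\exp\Big\{n\sum_r\Big(\int_0^T\theta_r\dd w_{n,r}-\int_0^T(e^{\theta_r(t)}-1)v_{n,r}(t,x_n(t))\dd t\Big)\Big\}
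\end{equation}
is the terminal value of a non-negative local martingale that starts at $1$. Hence $\mathbb E[M_n^\theta\,|\,Z_n(0)]\le1$.

\begin{proof}[Proof of Proposition \ref{prop:local}(a)]
If the identity $z(t)-z(0)=\zeta(w(t)-w(0))$ fails for some $t\le T$, the event is empty for small $\rho$. Otherwise fix $\theta$ and $\eps>0$. By Lemma \ref{lem:avg}(b), for small $\rho$ and large $n$ we have $M_n^\theta\ge e^{n(G(\theta,z)-\eps)}$ on $\{Z_n\in B_{T,\rho}(z)\}$. Therefore
\[
\PR[Z_n\in B_{T,\rho}(z)]\le e^{-n(G(\theta,z)-\eps)}\,\PR[|Z_n(0)-z(0)|\le\rho].
\]
Use the initial upper bound, the lower semi-continuity of $I_0$ and Lemma \ref{lem:dual}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}(b)]
It suffices to treat polygons. We may further reduce to one segment. Indeed, if the bound holds on the first segment for every $\rho$, it also holds with some $\rho_n\to0$. We then apply the Markov property, starting the next segment from the least favourable point of $E_n$ within $\rho_n$ of the corner. As Assumption \ref{ass:rates}(a) is invariant under time shifts, we take $s=0$.

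So let $z$ be a regular segment with $\dot w=j$, and put $\cR'=\{r:j_r>0\}$. Decrease $\rho$ so that the $v_r$, $r\in\cR'$, are bounded away from zero within distance $2\rho$ of the segment. On that set let $\vartheta_r=j_r/v_r$ for $r\in\cR'$, and $\vartheta_r=0$ for the other $r$. Let $\sigma_n$ be the minimum of $T$ and the first time at which $|Z_n(t)-z(t)|\ge\rho$.

Let $\bQ_n$ be the law of the process stopped at $\sigma_n$ when the rate of each $r$ is multiplied by $\vartheta_r(x_n(t-))$. By Girsanov's theorem for jump processes, its density with respect to the law of the original stopped process is $e^{nL_n}$, where $\bQ_n$-almost surely
\[
L_n=\sum_{r\in\cR'}\int_0^{\sigma_n}\log\vartheta_r(x_n(t-))\dd w_{n,r}(t)-\sum_r\int_0^{\sigma_n}(\vartheta_r(x_n(t))-1)v_{n,r}(t,x_n(t))\dd t.
\]
Under $\bQ_n$ the processes
\[
w_{n,r}(t\wedge\sigma_n)-w_{n,r}(0)-\int_0^{t\wedge\sigma_n}\vartheta_r(x_n(\tau))v_{n,r}(\tau,x_n(\tau))\dd\tau
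\]
are martingales. Their second moments are $O(1/n)$ by Lemma \ref{lem:avg}(a). Let $\Omega_n$ be the event that all of them stay within $n^{-1/4}$ of zero. By Doob's inequality, $\bQ_n[\Omega_n]\to1$.

Choose an arbitrary outcome in $\Omega_n$ for each $n$. By Lemma \ref{lem:avg}(a), the stopped paths are asymptotically equicontinuous. So every subsequence has a further subsequence along which $\sigma_n\to\sigma$ and the stopped paths converge uniformly to a continuous path $(x^*,w^*)$. By Lemma \ref{lem:avg}(b), the measures $v_{n,r}(t,x_n(t\wedge\sigma_n))\dd t$ converge weakly to $v_r(x^*(t))\dd t$. Since $\vartheta_rv_r=j_r$, we obtain $w^*(t)=w(0)+(t\wedge\sigma)j$. Thus the limit is $z(\cdot\wedge\sigma)$.

In particular $|Z_n(\sigma_n)-z(\sigma_n)|\to0$. So for large $n$ we have $\sigma_n=T$ and the path lies in $B_{T,\rho}(z)$. The measures $\mathrm dw_{n,r}$ converge weakly to $j_r\dd t$, and therefore $L_n\to J_T(z)$. As the outcomes were arbitrary, these conclusions hold uniformly on $\Omega_n$. Hence
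\[
\PR_{0,y_n}[Z_n\in B_{T,\rho}(z)]\ge\bQ_n[\Omega_n]\,e^{-n(J_T(z)+o(1))}.\qedhere
\]
\end{proof}

\subsection{Exponential tightness}

\begin{proof}[Proof of Proposition \ref{prop:global}]
The lower bound for open sets is \eqref{eq:L}. For the upper bound, use \eqref{eq:mart} with all $\theta_r$ equal to $k>0$ on $(t,t+\delta]$ and zero elsewhere. For compact $K$, Lemma \ref{lem:avg}(a) gives
\begin{multline*}
\PR\Big[\sum_r(w_{n,r}(t+\delta)-w_{n,r}(t))>\eps,\ x_n([t,t+\delta])\subseteq K\Big]\\
\le\exp\big\{-n\big(k\eps-(e^k-1)C_K\delta-o(1)\big)\big\}.
\end{multline*}
Fix $a>0$. We choose $K$ by Assumption \ref{ass:rates}(b), then $k$ large, then $\delta$ small, and sum over a grid. The increments of $Z_n$ are controlled by those of the monotone process $w_n$, and $I_0$ is good. We thus find $M$ and $\delta_1,\delta_2,\ldots>0$ such that the sets
\[
\cK_L=\{z:|z(0)|\le M,\ |z(t)-z(s)|\le1/l\text{ whenever }l\le L,\ s,t\le l,\ |t-s|\le\delta_l\}
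\]
satisfy $\limsup_nn^{-1}\log\PR[Z_n\notin\cK_L]\le-a$ for every $L$.

By the Arzel\`a-Ascoli argument, $\cK=\bigcap_L\cK_L$ is a compact set of continuous paths. Moreover, every sequence $z_L\in\cK_L$ has a subsequence that converges locally uniformly to a point of $\cK$. So each open set $O\supseteq\cK$ contains some $\cK_L$, and
\begin{equation}\label{eq:tight}
\limsup_n\frac1n\log\PR[Z_n\notin O]\le-a.
\end{equation}

Let $F$ be closed and $b<\inf_FI$. By \eqref{eq:U}, the compact set $F\cap\cK$ is covered by finitely many open sets, each of probability at most $e^{-nb}$ for large $n$. Together with the complement of $F$ they cover $\cK$. So \eqref{eq:tight} gives $\limsup_nn^{-1}\log\PR[Z_n\in F]\le-\min\{a,b\}$. This proves the upper bound.

Finally, \eqref{eq:L} and \eqref{eq:tight} give $I\ge a$ outside $\cK$. The bounds \eqref{eq:U} and \eqref{eq:L} show that $I$ is lower semi-continuous on $\cK$. Hence $I$ is good.
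\end{proof}

\subsection{Escape from an invariant face}

The upper bound in Theorem \ref{thm:massaction} rests on the following fact: species that can become abundant at different moments of one run can also be abundant together.

\begin{lemma}\label{lem:KM}
Suppose that for every $k$ there is a word, executable from $m$, during which each coordinate $i\in A$ is at some stage at least $k$. Then $A$ is accessible from $m$.
\end{lemma}

\begin{proof}
We use induction on the size of $P=\{i:m_i<\infty\}$. If $A\cap P=\emptyset$, the empty word suffices. Otherwise, let $m^k$ be the first state of the $k$-th run in which a coordinate in $P$ is at least $k/2$. The jumps are bounded, so for large $k$ no coordinate in $P$ has reached $k$ by then.

Along a subsequence, $m^k\to m'$ in $\overline\bN^d$. The point $m'$ has fewer finite coordinates than $m$, and $m^k\le m'$ for large $k$. The remainder of the $k$-th word is therefore executable from $m'$, and during it each coordinate in $A$ is at some stage at least $k$. By induction, $A$ is accessible from $m'$.

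Take a word that leads from $m'$ to at least $l$ particles of each species in $A$. Since $m^k\to m'$, it does the same from $m^k$ for large $k$. As $m^k$ is reachable from $m$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:massaction}]
The initial states satisfy the large deviation principle with $I_0(z_0)=0$ and $I_0=\infty$ elsewhere. We verify \eqref{eq:U} and \eqref{eq:L} for $I_m$. Write $z_0=(x_0,w_0)$.

\emph{Step 1: the upper bound.} In view of Proposition \ref{prop:local}(a), we need only consider continuous $z$ for which $A=\bigcup_t\supp x(t)$ is not accessible. Choose $T$ and $\rho$ such that $\max_{t\le T}x_i(t)\ge2\rho$ for all $i\in A$. For large $n$ we have $nx_n(0)\le m$, so by Assumption \ref{ass:reactants}(a) every word performed by $Z_n$ is executable from $m$. On $\{Z_n\in B_{T,\rho}(z)\}$, each species in $A$ has at some stage at least $n\rho$ particles. By Lemma \ref{lem:KM}, this event has probability zero for large $n$.

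\emph{Step 2: a trajectory with constant support.} Let $I_m(z)<\infty$ and fix $T,\rho>0$. The set $A=\bigcup_{t\le T}\supp x(t)$ is accessible. The time average of $z$ is
\[
\bar z=(\bar x,\bar w)=z_0+\zeta(\bar j),\qquad\bar j=\frac1T\int_0^T(w(t)-w_0)\dd t\ge0,
\]
and $\supp\bar x=A$. If $\bar j_r>0$, then $v_r(x(t))>0$ for some $t\le T$, so $\supp\alpha_r\subseteq A$.

For $\eps\in(0,1/2]$, the trajectory $z^\eps=(1-\eps)z+\eps\bar z$ has constant support $A$, and $x_i^\eps(t)\ge\min\{x_i(t),\bar x_i\}$. By Lemmas \ref{lem:perturb} and \ref{lem:polygon}(b), $z^\eps$ is approximable and $J_T(z^\eps)\to J_T(z)$ as $\eps\to0$. It remains to bring the process to $z^\eps(0)=z_0+\eps\zeta(\bar j)$ at a small cost.

\emph{Step 3: an escape word.} Put $C_1=\sum_r(1+\bar j_r)|\gamma_r|$ and $\alpha^*=\max_{r,i}\alpha_{r,i}$. Fix a word that leads from $m$ to at least $C_1+\alpha^*$ particles of each species in $A$. For large $n$ it does the same from $nx_n(0)$. Call the resulting state $N_n$, so that $N_n=nx_n(0)+O(1)$.

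Continue with rounds $k=1,\dots,\lfloor\eps n\rfloor$. In round $k$, perform each reaction $r$ exactly $\lfloor k\bar j_r\rfloor-\lfloor(k-1)\bar j_r\rfloor$ times, in any order. Throughout round $k$ the particle numbers are within $C_1$ of $N_n+k(\bar x-x_0)$. For large $n$, the number of particles of species $i$ is therefore at least
\[
\alpha^*+k\bar x_i\quad\text{if }i\in A\setminus\supp x_0,\qquad\qquad\tfrac14nx_{0,i}\quad\text{if }i\in\supp x_0.
\]
The reactions in the rounds need only species in $A$, so the whole word is executable. During round $k$ all concentrations in $A$ are at least $ck/n$, where $c\in(0,1]$ does not depend on $n$ or $\eps$.

There is a $C_2\ge1$, independent of $\eps$, such that each round has at most $C_2$ letters and the word has length $L\le C_2\eps n$ for large $n$. All visited states lie within $C\eps$ of $z_0$, so the concentrations lie in a fixed compact set $K$. The final state $y_n$ converges to $z^\eps(0)$.

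\emph{Step 4: the probability of escape.} Let $p_n$ be the probability that the jumps of $Z_n$ in $[0,\eps]$ are exactly those of the word. It is the integral, over $0<t_1<\dots<t_L<\eps$, of the product of the rates of the prescribed jumps and the probability of having no other jump. Assumption \ref{ass:reactants}(b) and Lemma \ref{lem:avg}(a) give
\[
p_n\ge e^{-n(C_K\eps+o(1))}\,\frac{(n\eps)^L}{L!}\,\psi(1/n)^{L_0}\prod_{k=1}^{\lfloor\eps n\rfloor}\psi(ck/n)^{C_2},
\]
where $L_0$ is the length of the fixed initial word. Since $L!\le L^L$, we have $(n\eps)^L/L!\ge C_2^{-C_2\eps n}$. As $|\log\psi|$ is non-increasing and integrable,
\[
|\log\psi(1/n)|=o(n),\qquad\sum_{k\le\eps n}|\log\psi(ck/n)|\le n\int_0^\eps|\log\psi(cs)|\dd s.
\]
Hence $\liminf_nn^{-1}\log p_n\ge-\beta(\eps)$, where $\beta(\eps)\to0$ as $\eps\to0$.

\emph{Step 5: conclusion.} Suppose that $Z_n$ performs the escape word during $[0,\eps]$ and that $\sup_{t\le T}|Z_n(\eps+t)-z^\eps(t)|<\rho/2$. If $\eps$ is small, uniform continuity of $z$ on $[0,T]$ gives $Z_n\in B_{T,\rho}(z)$. By the Markov property and Proposition \ref{prop:local}(b) with $s=\eps$,
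\[
\liminf_n\frac1n\log\PR[Z_n\in B_{T,\rho}(z)]\ge-\beta(\eps)-J_T(z^\eps).
\]
Letting $\eps\to0$ gives \eqref{eq:L}. Proposition \ref{prop:global} completes the proof.
\end{proof}

\appendix
\section{The two notions of viscosity solution}

In \cite{Kr}, a bounded upper semi-continuous $u$ is called a subsolution if for each test function $f$ there is a maximizing sequence $z_k$ of $u-f$ along which the subsolution inequality holds in the limit. The test functions include $C_c^\infty(E)$. Such a $u$ is a subsolution in our sense.

To see this, let $u-\varphi$ have a local maximum at $z_0$. After adding a constant to $\varphi$, we have $u(z_0)=\varphi(z_0)$, and $u\le\varphi$ in a ball around $z_0$. Let $\chi$ be smooth, with values in $[0,1]$, supported in that ball and equal to $1$ near $z_0$. Put $M=1+\sup u$ and $f=\chi(\varphi+|\cdot-z_0|^2-M)$. Then
\[
u-f-M\le-\chi|\cdot-z_0|^2-(1-\chi),
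\]
with equality at $z_0$. So every maximizing sequence satisfies $z_k\to z_0$ and $u(z_k)\to u(z_0)$. Since $\nabla f(z_0)=\nabla\varphi(z_0)$, our inequality follows. Supersolutions are treated in the same way.

Conversely, let $u$ and $\hat u$ be the functions constructed in the proof of Theorem \ref{thm:comparison}, and let $f\in C_c^\infty(E)$. Outside a compact set, $u-f$ vanishes and $\hat u-f$ takes at most two values. So the relevant global extrema are attained, and $u$ and $\hat u$ are also a sub- and a supersolution in the sense of \cite{Kr}. Both directions of Theorem \ref{thm:comparison} therefore hold for that definition with domain $C_c^\infty(E)$. The positive direction holds for every larger domain as well.

\end{document}
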